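# Kuranishi spaces and Murphy's law for the Hull–Strominger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia-Fernandez, Rubio and Tipler attached to each solution of the Hull–Strominger system a space $H^1$ of infinitesimal deformations and a space $H^2$ of potential obstructions. We prove that the moduli space is locally the zero set of an analytic map $H^1\to H^2$, modulo a compact group. We then identify this zero set for a class of non-Kähler threefolds fibred over hyperbolic 3-manifolds. It follows that every singularity of a variety over $\mathbb Q$ occurs as a direct factor of the moduli space, and that obstructions of arbitrarily high order occur.

## 1. Introduction

Let $M$ be a closed oriented 6-manifold, $K$ a compact Lie group, and $P\to M$ a principal $K\times U(3)$-bundle. A *configuration* $x=(\Omega,\omega,\theta)$ consists of a complex 3-form defining an almost complex structure $J$, a Hermitian form for $J$, and a connection on $P$ with curvature $F$. The Hull–Strominger system is

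$$
\mathcal E(x):=\big(d\Omega,\ \ F\wedge\Omega,\ \ dd^c\omega-c(F\wedge F),\ \ d(\|\Omega\|_\omega\,\omega^2),\ \ F\wedge\omega^2\big)=0. \tag{1}
$$

Here $\theta=A\times\nabla$, with $\nabla$ a unitary connection on the tangent bundle, and
$$c(F\wedge F)=\alpha'(\operatorname{tr}F_\nabla\wedge F_\nabla-\operatorname{tr}F_A\wedge F_A),\qquad \alpha'>0.$$
Let $\mathcal G$ be the group of automorphisms of $P$ covering $\mathrm{Diff}_0(M)$. The moduli space is $\mathcal M=\mathcal E^{-1}(0)/\mathcal G$, with the quotient $C^\infty$ topology.

This is the moduli problem of [1]. There $\nabla$ lives on the unitary frame bundle of $(J,\omega)$. Nearby frame bundles are isomorphic to a fixed one, uniquely up to gauge, so we may keep $P$ fixed.

### Previous results

Theorem 1.1 of [1] identifies the infinitesimal deformations of a solution with $H^1(S^*)$, for an elliptic complex $S^*$. It *defines* the obstruction space as $H^2(\tilde S^*)$, for an extended complex $\tilde S^*$. The nonlinear problem is left open there.

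A description of the local moduli space by a slice is outlined in [2, §7], and an $L_\infty$ description appears in the physics literature [3]. For the variant with the Chern connection, [4] obtains a smooth map between spaces of equal finite dimension whose zero set contains the nearby solutions, and remarks that this map is not yet understood. Families of solutions and their geometry have been studied under nondegeneracy or unobstructedness hypotheses, chiefly near Kähler points [5, 6, 7].

### New results

**Theorem A.** *The space $\mathcal M$ is Hausdorff, and each solution $x$ has compact stabiliser $\operatorname{Aut}x$. There is an $\operatorname{Aut}x$-equivariant real analytic germ*
$$\kappa:(H^1(S^*),0)\to (H^2(\tilde S^*),0),\qquad d\kappa(0)=0,$$
*such that $\mathcal K_x=\kappa^{-1}(0)$ carries a formally semiuniversal deformation of $x$, and $\mathcal K_x/\operatorname{Aut}x$ is homeomorphic to the germ of $\mathcal M$ at $[x]$.*

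Theorem A uses the methods of Ebin and Kuranishi. Our main results are the next two, which show what the spaces $\mathcal K_x$ can be.

Call $(N,\varphi,\rho)$ *admissible* if:

- $N$ is a closed oriented hyperbolic 3-manifold, with fundamental group $\Gamma$;
- $\varphi:\Gamma\to(\mathbb Z/2)^2$ is onto, and the corresponding cover $N'$ has $b_1(N')=0$;
- $\rho:\Gamma\to SU(2)$ is irreducible.

Write $\mathcal X$ for the germ at $[\rho]$ of the $SL(2,\mathbb C)$-character scheme of $\Gamma$.

**Theorem B.** *For every admissible triple and every $\alpha'>0$ there is a solution $x$ of (1), with $K=SU(2)$, on a non-Kähler threefold $X\to N$, such that*
$$\mathcal K_x\cong(\mathbb C,0)\times\mathcal X\times\mathcal B$$
*as real analytic germs, nilpotents included. Here $\mathcal B$ is the Kuranishi space of the holomorphic bundle $\mathcal T=(T^{1,0}X,\nabla^{0,1})$. The germ of $\mathcal M$ at $[x]$ is homeomorphic to $(\mathbb C,0)\times\mathcal X\times(\mathcal B/\operatorname{Aut}x)$.*

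**Theorem C (Murphy's law).** *Let $Y\subset\mathbb C^d$ be the zero set of polynomials with rational coefficients, and let $y\in Y\cap\mathbb R^d$. There is an admissible triple with $\mathcal X_{\rm red}\cong(Y,y)$. Hence $(Y,y)$ is a direct factor of a germ of the Hull–Strominger moduli space with gauge group $SU(2)$.*

The last conclusion also holds for non-real $y$. Splitting the equations into real and imaginary parts makes $(Y,y)\times(Y,\bar y)$ the germ at a real point of a variety over $\mathbb Q$.

**Corollary D.** *For every $n\geq1$ there are a solution and a class in $H^1(S^*)$ that extends to a deformation of order $n$ but is not tangent to any formal or smooth curve of solutions.*

**Scope.** We prescribe only the reduced structure of $\mathcal X$, and we do not claim that $\mathcal B$ is smooth. The factor $\mathcal B$ records the deformations of the auxiliary connection $\nabla$, which are regarded as unphysical [4]. If the holomorphic type of $\mathcal T$ is held fixed, the reduced deformation space is exactly $\mathbb C\times Y$.

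The name "Murphy's law" is Vakil's [8]. Kapovich and Millson [9] proved such a law for character schemes of closed 3-manifolds. Their theorem does not provide orientable hyperbolic rational homology spheres, which we need, so Section 5 gives a different construction.

## 2. Proof of Theorem A

Fix a solution $x$. Let $S^0=\operatorname{Lie}\mathcal G$, and let $S^1$ be the tangent space to configurations at $x$. Let $\mathbf P:S^0\to S^1$ be the infinitesimal action and $\mathbf L=(\mathbf L_1,\dots,\mathbf L_5)$ the linearisation of $\mathcal E$. We use two results of [1, §3].

1. The symbol of $(\mathbf L,\mathbf P^*)$ is injective, when $\mathbf L_3$ is given order two and all other components order one.
2. Identify $(0,2)$-forms with $(3,2)$-forms using $\Omega$. Let $\operatorname{pr}$ discard the $(3,1)+(1,3)$ part of the third component. Then $\operatorname{pr}\mathbf L$ is the differential $\tilde S^1\to\tilde S^2$ of the elliptic complex $\tilde S^*$. The next differential annihilates every tuple
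$$
(0,0,e_3,e_4,e_5)\quad\text{with}\quad e_3\in\Omega^{2,2}_{\mathbb R},\quad de_3=0,\quad de_4=0. \tag{2}
$$

Choose a chart $\Psi$ from a neighbourhood of $0\in S^1$ to configurations that is pointwise, fibrewise analytic and $\operatorname{Aut}x$-equivariant. For instance, take the affine chart for $\theta$, and for $(\Omega,\omega)$ invert the pointwise orthogonal projection to the tangent space.

For a local Artin $\mathbb R$-algebra $(A,\mathfrak m_A)$ with residue field $\mathbb R$, a configuration over $A$ is $\Psi(u)$ with $u\in S^1\otimes\mathfrak m_A$. Let $\operatorname{Def}_x(A)$ be the set of solutions over $A$ modulo $\exp(S^0\otimes\mathfrak m_A)$. A *small extension* is a surjection $A'\to A$ whose kernel $\mathfrak j$ satisfies $\mathfrak m_{A'}\mathfrak j=0$.

### The obstructions lie in $H^2(\tilde S^*)$

Let $\mathcal Z$ be the space of smooth tuples that are locally the sum of some $\mathbf Lv$ and a tuple of the form (2).

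**Lemma 2.1.** *The map $\operatorname{pr}$ embeds $\mathcal Z/\operatorname{im}\mathbf L$ in $H^2(\tilde S^*)$. If $A'\to A$ is a small extension and a configuration $z$ over $A'$ reduces to a solution over $A$, then $\mathcal E(z)\in\mathcal Z\otimes\mathfrak j$.*

*Proof.* If $\mathcal E_1=\mathcal E_2=0$, then $J$ is integrable and $F$ has type $(1,1)$, so $\mathcal E_3$ has type $(2,2)$. This holds over any $A$. In particular, $\mathbf L_1v=\mathbf L_2v=0$ implies $\mathbf L_3v\in\Omega^{2,2}$. Hence an element of $\mathcal Z$ whose first two components vanish has third component of type $(2,2)$. So $\operatorname{pr}$ is injective on $\mathcal Z$. It takes $\mathcal Z$ to cocycles, which proves the first claim.

For the second, work on a polydisc. If $\mathbf L_1v=\mathbf L_2v=0$, the Dolbeault and holomorphic Poincaré lemmas show that $\dot\Omega$ is a Lie derivative of $\Omega$. After removing it, $\dot\theta^{0,1}$ is $\bar\partial_\theta$-exact. By induction on the length of $A$, the pair $(\Omega,\theta^{0,1})$ of a solution over $A$ is therefore locally trivialised by a diffeomorphism and a complex gauge transformation.

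Lift these transformations to $A'$, and lift $\omega$ to a real $(1,1)$-form. This gives a local lift $z'$ with $\mathcal E_1(z')=\mathcal E_2(z')=0$, so $\mathcal E(z')$ has the form (2) with coefficients in $\mathfrak j$. The lifts $z$ and $z'$ differ by some $v\in S^1\otimes\mathfrak j$, and $\mathcal E(z)=\mathcal E(z')+\mathbf Lv$. ∎

### The slice

We follow Ebin [10]. A configuration determines a Kaluza–Klein metric on the compact manifold $P$. The group $\mathrm{Diff}(P)$ acts properly on metrics, and $\mathcal G$ is a closed subgroup. So $\mathcal G$ acts properly on configurations. Thus $\mathcal M$ is Hausdorff, and $\operatorname{Aut}x$ is a compact Lie group with Lie algebra $\ker\mathbf P$.

Let $\Sigma$ be a small invariant neighbourhood of $x$ in $\Psi(\ker\mathbf P^*)$. The Riemannian exponential map of $P$ gives a chart $\xi\mapsto g_\xi$ of $\mathcal G$. For a configuration $z$ near $x$, consider
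$$\mathbf P^*\Psi^{-1}(g_\xi^*z)=0,\qquad \xi\perp\ker\mathbf P.$$
This equation is elliptic, and its linearisation $\mathbf P^*\mathbf P$ is invertible on $(\ker\mathbf P)^\perp$. Apply the implicit function theorem with $\xi\in H^{k+1}$ and $z\in C^{k+2}$, for large $k$. It gives a unique small solution $\xi(z)$. By elliptic regularity, $\xi(z)$ is smooth and depends continuously on smooth $z$. So a neighbourhood of $x$ retracts to $\Sigma$ along orbits.

Suppose that $z_n$ and $g_n^*z_n$ lie in $\Sigma$ and tend to $x$. By properness, along a subsequence $g_n=g_{\xi_n}a_n$ with $a_n\in\operatorname{Aut}x$, $\xi_n\perp\ker\mathbf P$ and $\xi_n\to0$. Uniqueness forces $\xi_n=0$ for large $n$. So, for small $\Sigma$, the quotient $\Sigma/\operatorname{Aut}x$ maps homeomorphically onto a neighbourhood of $[x]$ in the space of configurations modulo $\mathcal G$.

### Finite-dimensional reduction

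Take adjoints using $L^2$ products, except on the third component of the target of $\mathbf L$, where we use the $H^{-1}$ product. Then $\square=\mathbf L^*\mathbf L+\mathbf P\mathbf P^*$ is an elliptic pseudodifferential operator of order two, with kernel $\mathbb H\cong H^1(S^*)$. Let $\mathbf G$ be its Green operator.

For large $k$, the map $\mathcal E\Psi$ is analytic near $0$ in the Sobolev space $H^k$. The equation
$$u+\mathbf G\mathbf L^*\big(\mathcal E\Psi(u)-\mathbf Lu\big)=\eta\in\mathbb H$$
has a unique small solution $u(\eta)$. It is analytic and equivariant in $\eta$, and its Taylor coefficients are smooth by recursion. By the Hodge decomposition, the equation says exactly that $\mathbf P^*u=0$, that $\mathbf L^*\mathcal E\Psi(u)=0$, and that $u$ has harmonic part $\eta$.

Thus the solutions in the slice, over $\mathbb R$ or over any $A$, are the zeros of
$$\mathbf k(\eta)=\mathcal E\Psi(u(\eta))=O(|\eta|^2).$$
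By elliptic regularity they are smooth, and on them the $H^k$ and $C^\infty$ topologies agree.

It remains to replace $\mathbf k$ by a map to $H^2(\tilde S^*)$. Let $(\mathcal O,\mathfrak m)$ be the ring of analytic germs on $(\mathbb H,0)$. Let $I$ be the ideal generated by all $\ell\circ\mathbf k$, with $\ell$ a continuous linear functional, and let $f_1,\dots,f_r$ be minimal generators. By the Artin–Rees lemma, choose $n$ with $I\cap\mathfrak m^n\subset\mathfrak mI$. Then
$$\mathcal O/(\mathfrak mI+\mathfrak m^n)\to\mathcal O/(I+\mathfrak m^n)$$
is a small extension with kernel $I/\mathfrak mI$. Lemma 2.1 gives
$$\mathbf k\equiv\sum_a f_a\,o_a \pmod{\mathfrak mI+\mathfrak m^n},\qquad o_a\in\mathcal Z\cap\ker\mathbf L^*.$$

The $o_a$ are linearly independent, because the functions $\ell\circ\mathbf k$ span $I/\mathfrak mI$. Their span is $\operatorname{Aut}x$-invariant and embeds in $H^2(\tilde S^*)$ by Lemma 2.1. Let $\kappa$ be the orthogonal projection of $\mathbf k$ to this span. By Nakayama's lemma, its components generate $I$.

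To compare zero sets, complexify. By the identity theorem, every $\ell\circ\mathbf k$ vanishes on each irreducible component of $\kappa^{-1}(0)$ through $0$. So $\kappa$ and $\mathbf k$ have the same zeros near $0$.

Finally, a lift of a slice solution along a small extension can be moved into the slice by an element of $S^0\otimes\mathfrak j$. Hence $\mathcal K_x\to\operatorname{Def}_x$ is formally smooth. It is bijective on tangent spaces, so the family is formally semiuniversal. ∎

## 3. The threefolds

Fix an admissible triple. Write $G=PSL(2,\mathbb C)=SO(3,\mathbb C)$, so that $N=\Gamma\backslash G/SO(3)$. Identify $(\mathbb Z/2)^2$ with the diagonal subgroup $\Phi\subset SO(3)$.

Let $X$ be the quotient of $G$ by the free action $\gamma\cdot g=\gamma g\varphi(\gamma)^{-1}$ of $\Gamma$. Such twisted quotients were studied by Ghys [11]. We have $X=X'/\Phi$ with $X'=\ker\varphi\backslash G$, and there is a fibration $\pi:X\to N$ with fibre $SO(3)$.

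Repeated indices are summed. Choose left-invariant holomorphic vector fields with $[Z_i,Z_j]=\epsilon_{ijk}Z_k$, such that the $Z_i+\bar Z_i$ generate $SO(3)$. The dual forms satisfy $d\sigma^k=-\frac12\epsilon_{ijk}\sigma^i\wedge\sigma^j$. Identify $\mathfrak{so}(3)$ with $(\mathbb R^3,\times)$, with standard basis $\mathbf e_i$. Put
$$
\Omega=\sigma^1\wedge\sigma^2\wedge\sigma^3,\qquad \omega=i\sigma^k\wedge\bar\sigma^k,\qquad \nabla=d+(\sigma^k+\bar\sigma^k)\,\mathbf e_k\times,
$$
where $\nabla$ is written in the frame $Z_i$. These data are right $SO(3)$-invariant, so they descend to $X$. Take as gauge connection the flat connection pulled back from $\rho$.

The curvature is $F=F^k\mathbf e_k$ with $F^k=\epsilon_{ijk}\sigma^i\wedge\bar\sigma^j$. It is primitive of type $(1,1)$. Moreover $\|\Omega\|_\omega$ is constant, and
$$
\omega^2=2\,d\sigma^k\wedge d\bar\sigma^k,\qquad dd^c\omega=2i\partial\bar\partial\omega=\omega^2,\qquad F^k\wedge F^k=-\omega^2.
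$$
The system is invariant under rescaling $\omega$ and $c$ together. So we may normalise $c=\frac12\operatorname{tr}_{\mathbb C^3}$ on $\mathfrak u(3)$. Then $c(\mathbf e_i,\mathbf e_j)=-\delta_{ij}$, and (1) holds. Call this solution $x$. On untwisted quotients, invariant solutions of this kind are known from [12, 13].

### Vector calculus on $X$

A *vector* is a $\Phi$-equivariant function $p:X'\to\mathbb C^3$. Constant vectors vanish, because $(\mathbb C^3)^\Phi=0$. Define
$$
\Delta=Z_i\bar Z_i,\qquad Z^2=Z_iZ_i,\qquad Z\cdot p=Z_ip_i,\qquad (Cp)_k=\epsilon_{kij}Z_ip_j,
$$
and their conjugates. For a function $f$, let $Zf$ denote the vector $(Z_if)$. The $Z_i$ commute with the $\bar Z_j$. The $L^2$ adjoints are $Z_i^*=-\bar Z_i$ and $C^*=\bar C$. The commutation relations give
$$
Z_iZ_jp_i=Z_j(Z\cdot p)+(Cp)_j,\qquad C^2p=Z(Z\cdot p)-Z^2p+Cp,\qquad Z\cdot Cp=Z\cdot p. \tag{3}
$$

Let $D_i$ and $\bar D_i$ be the $\theta$-covariant derivatives along $Z_i$ and $\bar Z_i$. Since $F$ is primitive, $D_i\bar D_i=\bar D_iD_i$. Hence $\|\bar Ds\|=\|Ds\|$, and holomorphic sections of associated bundles are parallel.

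On vectors, $D_i=Z_i+\mathbf e_i\times$ and $\bar D_i=\bar Z_i+\mathbf e_i\times$. Thus
$$
Z_i\bar D_i=\Delta+C,\qquad \bar D^2=\bar Z^2+2\bar C-2,\qquad D_i\bar D_i=\Delta+C+\bar C-2. \tag{4}
$$
The operators $R_i=Z_i+\bar D_i$ generate the natural action of $SO(3)$ on the forms $p_i\bar\sigma^i$ on $X'$. Their Casimir is
$$
R^2=Z^2+\bar D^2+2(\Delta+C). \tag{5}
$$
Its eigenvalues have the form $-l(l+1)$ with $l\in\mathbb Z_{\ge0}$.

Finally, $p_i\bar\sigma^i$ is $\bar\partial$-closed exactly when $\bar Cp=p$, and $\bar\partial^*$-closed exactly when $Z\cdot p=0$.

The next lemma is of a type familiar from [11]. We give a direct proof.

**Lemma 3.1.** *Let $W$ be a flat unitary bundle on $N$. The chain map $\alpha\mapsto(\pi^*\alpha)^{0,q}$ induces an injection $H^q(N,W)\to H^{0,q}(X,\pi^*W)$, which is bijective for $q=1$. The same holds for $X'\to N'$.*

*Proof.* It suffices to work on $X'$ and then take $\Phi$-invariants. The forms $\sigma^i-\bar\sigma^i$ span $\pi^*T^*N'\otimes\mathbb C$. So the map identifies the de Rham complex with the $SO(3)$-invariant part of the Dolbeault complex. Averaging proves injectivity.

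Let $p_i\bar\sigma^i$ be harmonic, with coefficients in $\pi^*W$. We show that it is invariant. The Casimir $\bar Z^2$ preserves harmonic forms. By (3), $\bar Z^2p=\bar Z(\bar Z\cdot p)$ represents an exact form, so $\bar Z^2p=0$. Since $Z^2$ is the adjoint of $\bar Z^2$ and commutes with it, $Z^2p=0$. By (4), $\bar D^2p=0$.

The equation $\bar Cp=p$ also gives $(\bar D_ip)_j=\bar Z_jp_i$. Therefore $Z_i\bar D_ip=\bar Z(Z\cdot p)=0$. Now (5) gives $R^2p=0$, so $p$ is invariant. ∎

**Lemma 3.2.** *We have $H^{p,q}(X)=0$ unless $p,q\in\{0,3\}$. In particular, $H^0(X,T_X)=H^1(X,T_X)=0$ and $b_2(X)=0$. Every $\partial\bar\partial$-closed $(1,1)$-form is $(d\xi)^{1,1}$ for some 1-form $\xi$. Every closed $(2,2)$-form is $\partial\bar\partial$-exact.*

*Proof.* Lemma 3.1 gives $H^1(X',\mathcal O)=0$, and Serre duality gives $H^2(X',\mathcal O)=0$. The group $\Phi$ preserves $\Omega$, so it acts trivially on $H^0(X',\mathcal O)$ and $H^3(X',\mathcal O)$. The first claim follows from
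$$H^{p,q}(X)=\big(\Lambda^p\mathbb C^3\otimes H^q(X',\mathcal O)\big)^\Phi.$$
The second follows from $T_X\cong\Omega^2_X$ and the Frölicher spectral sequence.

Let $\alpha$ be a $\partial\bar\partial$-closed $(1,1)$-form. Then $\partial\alpha=\bar\partial\beta$ for a $(2,0)$-form $\beta$. The form $\partial\beta$ is holomorphic, so it is a constant multiple of $\Omega$. It vanishes because $\int\partial\beta\wedge\bar\Omega=0$. Thus $\partial\alpha=d\beta$. Likewise $\bar\partial\alpha=d\beta'$ with $\beta'$ of type $(0,2)$. So $\alpha-\beta-\beta'$ is closed, hence exact.

This proves that the Aeppli group $H^{1,1}_A(X)$ vanishes. The last claim follows from its duality with the Bott–Chern group $H^{2,2}_{BC}(X)$ [14]. ∎

## 4. Proof of Theorem B

The pairing $c$ is negative on the tangent bundle factor. As a result, the linearised equations are governed by the non-self-adjoint operator $\Delta+C$. Its invertibility is the key point.

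**Lemma 4.1.** *The operators $\Delta$, $\Delta+C$ and $\Delta+\bar C$ are invertible on vectors.*

*Proof.* All three are elliptic of index zero. The kernel of $\Delta$ consists of constant vectors, so it is zero. By conjugation, it remains to show that $\Delta+C$ is injective.

The $Z_i$ and the $\bar D_i$ span two commuting copies of $\mathfrak{so}(3,\mathbb C)$. So the Casimirs $Z^2$, $\bar Z^2$, $\bar D^2$ commute with each other and with $Z_i\bar D_i=\Delta+C$. By (4), so does $\bar C$. If the kernel were nonzero, it would contain a vector $p$ with $\|p\|=1$ and
$$Z^2p=\mu p,\qquad\bar Z^2p=\bar\mu p,\qquad\bar Cp=\lambda p.$$
By (4) and (5), there is an integer $l\ge0$ with
$$
-l(l+1)=2\operatorname{Re}\mu+2\lambda-2. \tag{6}
$$

Pair $(\Delta+C)p=0$ with $p$, and use $C^*=\bar C$ and (4). This gives
$$\sum_i\|\bar Z_ip\|^2=\lambda,\qquad\sum_i\|\bar D_ip\|^2=2-\lambda.$$
If $\lambda=0$, then $p$ is holomorphic, hence constant, hence zero. If $\lambda=2$, then $p$ is $\nabla$-parallel, so $F\times p=0$ and again $p=0$. Thus $0<\lambda<2$.

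Next we show that $f=\bar Z\cdot p$ vanishes. By (3), $(\lambda-1)f=0$, so we may assume $\lambda=1$. The map $p\mapsto\bar Z\cdot p$ is $SO(3)$-equivariant and commutes with $Z^2$ and $\bar Z^2$. Using (6),
$$2\Delta f=\big((Z+\bar Z)^2-Z^2-\bar Z^2\big)f=\big(-l(l+1)-2\operatorname{Re}\mu\big)f=0.$$
So $f$ is constant. It has integral zero, so $f=0$.

The conjugate of the middle identity in (3) now gives $\bar\mu=\lambda-\lambda^2$. Substituting in (6),
$$l(l+1)=2(1-\lambda)^2<2.$$
Hence $l=0$ and $\lambda=1$. In particular $R_ip=0$, so $0=(R_ip)_i=Z\cdot p+\bar Z\cdot p$ and $Z\cdot p=0$. Thus $p_i\bar\sigma^i$ is a nonzero harmonic $(0,1)$-form on $X$. This contradicts Lemma 3.2. ∎

We now vary the metrics while fixing the holomorphic data. The parametrisation along an Aeppli class in the proof follows [5]. Below, $\operatorname{tr}$ is the trace of the $\mathfrak u(3)$ component.

**Proposition 4.2.** *For $\dot\omega\in\Omega^{1,1}_{\mathbb R}$ and $s\in i\,\Omega^0(\operatorname{ad}P)$ with $\int\operatorname{tr}s\;\omega^3=0$, put*
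$$v=(0,\ \dot\omega,\ \bar\partial_\theta s-\partial_\theta s)\in S^1.$$
*Then $(\dot\omega,s)\mapsto\mathbf Lv$ is a bijection onto the tuples (2) with $\int\operatorname{tr}e_5=0$.*

*Proof.* The image lies in this space, by Stokes' theorem and $\operatorname{tr}F=0$. We may complexify. Write $\dot\omega=ih_{ij}\sigma^i\wedge\bar\sigma^j$.

*The third equation.* Since $\partial_\theta F=\bar\partial_\theta F=0$,
$$\mathbf L_3v=2i\partial\bar\partial\big(\dot\omega+2i\,c(s,F)\big).$$
By Lemma 3.2, $\mathbf L_3$ maps onto the closed $(2,2)$-forms. So it suffices to prove that $(\mathbf L_4,\mathbf L_5)$ is bijective on $\ker\mathbf L_3$. On this kernel, again by Lemma 3.2, $\dot\omega=(d\xi)^{1,1}-2i\,c(s,F)$ for some $\xi=i(b_j\bar\sigma^j-a_j\sigma^j)$. In components,
$$
h_{ij}=Z_ib_j+\bar Z_ja_i+2\epsilon_{ijk}s_k, \tag{7}
$$
where $s_k\mathbf e_k$ is the $\mathfrak{so}(3)$ component of $s$.

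*The fifth equation.* Up to a nonzero constant multiple of $\omega^3$,
$$\mathbf L_5v=2D_i\bar D_is+\epsilon_{ijk}h_{ij}\,\mathbf e_k.$$
There is a parallel $c$-orthogonal splitting
$$\operatorname{ad}P=\mathfrak{so}(3)\oplus\big(i\operatorname{Sym}(3)\oplus\mathfrak{su}(2)\big).$$
The second summand decouples, and on it the operator is the self-adjoint elliptic operator $2D_i\bar D_i$. Its kernel consists of parallel sections. These are the scalar endomorphisms of $\mathcal T$, because $\nabla$ has holonomy algebra $\mathfrak{so}(3)$ and $\rho$ is irreducible. This accounts for the two trace conditions. From now on, $s$ is a vector.

*The fourth equation.* For a Hermitian form with matrix $g$, the form $\|\Omega\|_\omega\omega^3$ is proportional to $\sqrt{\det g}$. Its derivative in the direction $\omega'$ is $\frac32\|\Omega\|_\omega\omega^2\wedge\omega'$. The Hessian of $\sqrt{\det}$ at the identity is $\frac14\operatorname{tr}h\operatorname{tr}h'-\frac12\operatorname{tr}(hh')$. Take $\omega'=(d\xi')^{1,1}$ with $\xi'=i(b'_j\bar\sigma^j-a'_j\sigma^j)$, and integrate by parts. Up to a nonzero constant,
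$$\int\mathbf L_4v\wedge\xi'=\int(U\cdot b'+W\cdot a')\,\omega^3,$$
where
$$U_j=Z_ih_{ji}-\tfrac12Z_j\operatorname{tr}h,\qquad W_i=\bar Z_jh_{ji}-\tfrac12\bar Z_i\operatorname{tr}h.$$
The same pairing identifies all 5-forms with pairs of vectors $(U,W)$. Testing on exact $\xi'$ shows that a 5-form is closed exactly when $\bar Z\cdot U=Z\cdot W$.

*Decoupling.* Let $T$ denote the vector part of $\mathbf L_5v$, and set
$$p=b+2s,\qquad q=a-2s,\qquad\psi=Z\cdot b-\bar Z\cdot a.$$
Substituting (7) and using (3) and (4), we obtain
$$
\begin{aligned}
U&=\Delta a+Cp+\tfrac12Z\psi,\\
W&=\Delta b+\bar Cq-\tfrac12\bar Z\psi,\\
T&=2\Delta s+Cp-\bar Cq.
\end{aligned}
$$
Let $U_0$ and $W_0$ be the first two expressions without their $\psi$ terms. Then
$$
W_0+T=(\Delta+C)p,\qquad U_0-T=(\Delta+\bar C)q,\qquad 2\Delta s=T-Cp+\bar Cq.
$$
By Lemma 4.1, the map $(a,b,s)\mapsto(U_0,W_0,T)$ is bijective.

*Injectivity.* Replacing $\xi$ by $\xi+i\,df$ leaves $h$ unchanged and adds $2\Delta f$ to $\psi$. Since $\psi$ has integral zero, we may assume $\psi=0$. Then $U=W=T=0$ forces $a=b=s=0$.

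*Surjectivity.* Let $(U_0,W_0,T)$ be given with $\bar Z\cdot U_0=Z\cdot W_0$, and solve for $(a,b,s)$. The resulting $\mathbf L_4v$ is closed, so
$$0=\bar Z\cdot U-Z\cdot W=\Delta\psi.$$
Thus $\psi$ is constant and $(U,W)=(U_0,W_0)$. ∎

### The nonlinear comparison

Let $V$ be the holomorphic $SL(2,\mathbb C)$-bundle on $X$ defined by $\rho$. Both $V$ and $\mathcal T$ are simple, because their holomorphic endomorphisms are parallel. So their deformation functors are prorepresented by their Kuranishi spaces.

The map of Lemma 3.1 is a morphism of differential graded Lie algebras
$$\Omega^*(N,\operatorname{ad}\rho_{\mathbb C})\to\Omega^{0,*}(X,\operatorname{ad}V).$$
Both sides have $H^0=0$, and the map is bijective on $H^1$ and injective on $H^2$. By the equivalence theorem of Goldman and Millson [15], such a morphism identifies the two deformation functors. The first governs deformations of $\rho$. Hence $\mathcal X$ prorepresents $\operatorname{Def}_V$, and the functor
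$$\operatorname{Hol}(A)=(\mathfrak m_A\otimes\mathbb C)\times\operatorname{Def}_V(A\otimes\mathbb C)\times\operatorname{Def}_{\mathcal T}(A\otimes\mathbb C)$$
is prorepresented by the real analytic germ underlying $\mathbb C\times\mathcal X\times\mathcal B$.

Since $H^1(X,T_X)=H^0(X,T_X)=0$, every deformation of $J$ over $A$ is uniquely trivial. So $\operatorname{Def}_x(A)$ is the set of solutions $((1+t)\Omega,\omega_A,\theta_A)$ with $t\in\mathfrak m_A\otimes\mathbb C$, modulo unitary gauge transformations. Sending a solution to $(t,\theta_A^{0,1})$ defines a morphism $\operatorname{Def}_x\to\operatorname{Hol}$.

*This morphism is formally smooth.* Take a small extension $A'\to A$, a solution over $A$, and a lift of its image to $\operatorname{Hol}(A')$. After a complex gauge transformation, the lift is represented by some $t'$ and a unitary connection $\theta'$ that lifts $\theta_A$ and has $F_{\theta'}^{0,2}=0$. Choose any real $(1,1)$-form $\omega'$ lifting $\omega_A$, and put $\Omega'=(1+t')\Omega$.

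The error $\mathcal E(\Omega',\omega',\theta')$ has the form (2), with coefficients in $\mathfrak j$. Also $\operatorname{tr}F_{\theta'}=d\beta$, where $\beta$ has coefficients in $\mathfrak m_{A'}$. Therefore
$$\|\Omega\|_\omega\int\operatorname{tr}e_5=\int d\beta\wedge\|\Omega'\|_{\omega'}\,\omega'^2=\int\beta\wedge e_4=0.$$
By Proposition 4.2, a variation $v$ with coefficients in $\mathfrak j$ removes the error. It changes $\theta'^{\,0,1}$ by $\bar\partial_\theta s$, so it preserves the class in $\operatorname{Hol}(A')$.

*It is injective on tangent spaces.* A first-order deformation with trivial image is unitarily gauge equivalent to a variation $v$ as in Proposition 4.2, with $\mathbf Lv=0$. Hence it is trivial.

By Theorem A, the composite $\mathcal K_x\to\operatorname{Hol}$ is formally smooth and bijective on tangent spaces. It is therefore a formal isomorphism $\mathcal K_x\cong\mathbb C\times\mathcal X\times\mathcal B$. It is $\operatorname{Aut}x$-equivariant by construction.

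The group $\operatorname{Aut}x$ acts trivially on $\mathbb C$. It also acts trivially on $\mathcal X$: deformations of $V$ are represented by flat connections, and a map isotopic to the identity preserves their holonomy up to conjugacy.

We finish with the equivariant form of Artin's approximation theorem [16]. For linear actions of a compact group, an equivariant formal solution of analytic equations can be approximated to any order by an equivariant convergent one. So there is an equivariant analytic morphism agreeing with our formal isomorphism to first order. It induces a surjection between isomorphic Noetherian complete local rings, so it is an isomorphism. Dividing by $\operatorname{Aut}x$ and applying Theorem A proves Theorem B. ∎

## 5. Proof of Theorem C

### Encoding $Y$ by trace conditions

The first step uses von Staudt's constructions, as in the work of Mnëv and of Kapovich–Millson [9].

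**Lemma 5.1.** *There are a free group $\mathbb F=\langle g_1,\dots,g_k\rangle$, an irreducible $\rho_0:\mathbb F\to SU(2)$, and words $w_1,\dots,w_r$ such that:*

1. *the words include all the generators and $g_1g_2$;*
2. *each $\rho_0(w_j)$ has order 4 or 8;*
3. *the reduced germ at $\rho_0$ of*
$$\{\rho\in\operatorname{Hom}(\mathbb F,SL(2,\mathbb C)):\operatorname{tr}\rho(w_j)=\operatorname{tr}\rho_0(w_j)\text{ for all }j\},$$
*modulo conjugation, is $(Y,y)$.*

*Proof.* View $SL(2,\mathbb C)$ as the complex unit quaternions. The traceless elements are the vectors $v\in\mathbb C^3$ with $v\cdot v=1$, and $\operatorname{tr}(vv')=-2\,v\cdot v'$.

Set $\rho_0(g_1)=\mathbf i$ and $\rho_0(g_2)=\mathbf j$, and take the words $g_1,g_2,g_1g_2$. Their trace conditions say that, after a unique conjugation in $PSL(2,\mathbb C)$, these words map to $\mathbf i,\mathbf j,\mathbf k$. We fix this normalisation.

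Set $\rho_0(g_3)=(\mathbf i+\mathbf k)/\sqrt2$ and $\rho_0(g_4)=(\mathbf j+\mathbf k)/\sqrt2$. For $g=g_3,g_4$, the traces of $g,gg_1,gg_2,gg_1g_2$ determine $\rho(g)$. They equal $0$ or $-\sqrt2$.

All further generators are required to be traceless. Near its base value, such a generator is determined by its class in $\mathbb P^2$, which we may read as a point or as a line. Incidence is the condition $\operatorname{tr}\rho(gg')=0$. In the affine chart $(a,b)=[a:b:1]$, we already have the two axes and their points at infinity, the line at infinity, and the points $(0,0)$, $(1,0)$ and $Q=(0,1)$.

Add $d$ generators incident to the horizontal axis. They represent variable points $(z_\nu,0)$ near $(y_\nu,0)$. The join of two distinct points, or the meet of two distinct lines, is represented by a new generator with two incidence conditions. These determine it analytically, and its base value is real. Joins and meets give parallels, and hence arithmetic:

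- The line through $(a,1)$ parallel to the line from $Q$ to $(b,0)$ meets the horizontal axis at $(a+b,0)$.
- The line through $(a,0)$ parallel to the line from $Q$ to $(1,0)$ meets the vertical axis at $(0,a)$. The line through $(0,a)$ parallel to the line from $Q$ to $(b,0)$ meets the horizontal axis at $(ab,0)$.

These constructions are nondegenerate for all $a,b$. Write each equation of $Y$ as $f^+(z)=f^-(z)$, with nonnegative integer coefficients. Construct the points $(f^\pm(z),0)$, and require the first to lie on the vertical line through the second. The resulting germ is $(Y,y)$. All prescribed traces are $0$ or $-\sqrt2$, which gives the stated orders. ∎

### Imposing trace conditions by Dehn surgery

Let $N_0=\#_k(S^1\times S^2)$, so that $\pi_1N_0=\mathbb F$. By Myers [17] and Thurston's hyperbolisation theorem, every link in a closed orientable 3-manifold is homotopic to a link with hyperbolic complement. Choose such a link $L_1\cup\dots\cup L_r\subset N_0$, with $L_j$ freely homotopic to $w_j$. Let $\Pi$ be the fundamental group of its complement, and let $m_j,l_j$ be a meridian and a longitude of $L_j$.

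Define $N_j$ from $N_{j-1}$ by surgery on $L_j$ along the slope $m_jl_j^{\,n_j}$. The integers $n_j$ are large multiples of 8, chosen in turn. By Thurston's Dehn surgery theorem [18], $N=N_r$ is hyperbolic once all the $n_j$ are large.

Let $\varphi:\mathbb F\to(\mathbb Z/2)^2$ send $g_1,g_2$ to a basis and the other generators to zero. Pulled back to $\Pi$, both $\varphi$ and $\rho_0$ kill every $m_j$ and every $l_j^8$. So they descend to each $\pi_1N_j$.

Let $E_j$ be the exterior of $L_j$ in $N_{j-1}$. We use a standard consequence of Poincaré duality. For a local system with a nondegenerate invariant symmetric form, the image of $H^1(E_j)\to H^1(\partial E_j)$ has half the dimension of the target.

**Representations.** Let $\mathcal R_j\subset\operatorname{Hom}(\Pi,SL(2,\mathbb C))$ be the set of representations that factor through $\pi_1N_j$. We claim that for large $n_j$, as germs of sets at $\rho_0$,
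$$
\mathcal R_j=\{\rho\in\mathcal R_{j-1}:\operatorname{tr}\rho(l_j)=\operatorname{tr}\rho_0(l_j)\}. \tag{8}
$$

If $\rho$ lies in the right side, then $\rho(m_j)=1$ and $\rho(l_j)^8=1$. So $\rho\in\mathcal R_j$.

For the converse we use the argument behind the $A$-polynomial [19]. Consider the representations of $\pi_1E_j$ with
$$m_j\mapsto\operatorname{diag}(u,u^{-1}),\qquad l_j\mapsto\operatorname{diag}(v,v^{-1}),\qquad v\ne\pm1.$$
The pairs $(u,v)$ that occur are not Zariski dense in $(\mathbb C^*)^2$. Otherwise, by generic smoothness, the map $H^1(E_j,\mathfrak{sl}_2)\to H^1(\partial E_j,\mathfrak{sl}_2)\cong\mathbb C^2$ would be onto at some representation, contradicting duality. So these pairs satisfy $\mathcal A(u,v)=0$ for some nonzero polynomial $\mathcal A$.

For large $n_j$, the Laurent polynomial $\mathcal A(v^{-n_j},v)$ is nonzero, so its zeros are isolated. If $\rho\in\mathcal R_j$ is near $\rho_0$, then $\rho(m_j)=\rho(l_j)^{-n_j}$, and the eigenvalues of $\rho(l_j)$ are among these zeros. Hence they equal the eigenvalues of $\rho_0(l_j)$. Then $\rho(l_j)^8=1$ and $\rho(m_j)=1$. This proves (8).

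By (8) and Lemma 5.1, the reduced germ at $[\rho_0]$ of the character scheme of $\pi_1N$ is $(Y,y)$.

**Homology.** Let $\chi$ be one of the four sign characters that factor through $\varphi$. Let $\mathcal U_j$ be the space of cocycles $\zeta:\Pi\to\mathbb R_\chi$ that factor through $\pi_1N_j$.

Suppose $\chi(l_j)=-1$. Since $m_j$ and $l_j$ commute, every cocycle has $\zeta(m_j)=0$. Also $\zeta(l_j^2)=0$. Hence $\mathcal U_j=\mathcal U_{j-1}$.

Suppose $\chi(l_j)=1$. By duality, the pairs $(\zeta(m_j),\zeta(l_j))$ of cocycles on $\pi_1E_j$ form a line in $\mathbb R^2$. For all but at most one $n_j$, this line meets $\{\zeta(m_j)+n_j\zeta(l_j)=0\}$ only at the origin. Then
$$\mathcal U_j=\{\zeta\in\mathcal U_{j-1}:\zeta(l_j)=0\}.$$

So, for large $n_j$, the space $\mathcal U_r$ consists of the cocycles on $\mathbb F$ that vanish on every $w_j\in\ker\chi$. In particular, they vanish on $g_3,\dots,g_k$. If $\chi$ is trivial, they also vanish on $g_1$ and $g_2$, so $\mathcal U_r=0$. Otherwise one of $g_1,g_2,g_1g_2$ lies in $\ker\chi$. This imposes a nontrivial linear condition on $(\zeta(g_1),\zeta(g_2))$, so $\mathcal U_r$ is the line of coboundaries. Therefore
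$$H^1(N',\mathbb R)=\bigoplus_\chi H^1(N,\mathbb R_\chi)=0.$$

Thus $(N,\varphi,\rho_0)$ is admissible. Together with Theorem B, this proves Theorem C. ∎

**Proof of Corollary D.** Take $Y=\{z^{n+1}=w^{n+2}\}\subset\mathbb C^2$ and $y=0$. The jet $(z,w)=(t,0)$ is a $\mathbb C[t]/(t^{n+1})$-point of $Y\subset\mathcal X$. By Theorem B, it gives a deformation of $x$ over $\mathbb R[t]/(t^{n+1})$.

A formal curve of solutions with the same tangent vector would give a formal arc in $\mathcal X$. Since $\mathbb C[[t]]$ is reduced, this arc would lie in $Y$, with $z(t)$ of order one. Then $n+1=(n+2)\operatorname{ord}w(t)$, which is impossible. A smooth curve of solutions would give a formal one by Taylor expansion. ∎

## References

1. M. Garcia-Fernandez, R. Rubio, C. Tipler, *Infinitesimal moduli for the Strominger system and Killing spinors in generalized geometry*, Math. Ann. 369 (2017); arXiv:1503.07562.
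2. M. Garcia-Fernandez, *Lectures on the Strominger system*, arXiv:1609.02615.
3. A. Ashmore, X. de la Ossa, R. Minasian, C. Strickland-Constable, E. Svanes, *Finite deformations from a heterotic superpotential: holomorphic Chern–Simons and an $L_\infty$ algebra*, JHEP 10 (2018) 179.
4. H. de Lázari, J. Lotay, H. Sá Earp, E. Svanes, *Local descriptions of the heterotic SU(3) moduli space*, arXiv:2409.04382.
5. M. Garcia-Fernandez, R. Rubio, C. Shahbazi, C. Tipler, *Canonical metrics on holomorphic Courant algebroids*, Proc. London Math. Soc. 125 (2022).
6. M. Garcia-Fernandez, R. Rubio, C. Tipler, *Gauge theory for string algebroids*, arXiv:2004.11399.
7. P.-L. Wu, *The Aeppli parameter for the heterotic moduli*, arXiv:2607.15804.
8. R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
9. M. Kapovich, J. Millson, *On representation varieties of 3-manifold groups*, Geom. Topol. 21 (2017); arXiv:1303.2347.
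10. D. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970).
11. É. Ghys, *Déformations des structures complexes sur les espaces homogènes de SL(2,C)*, J. reine angew. Math. 468 (1995).
12. B. Andreas, M. Garcia-Fernandez, *Note on solutions of the Strominger system from unitary representations of cocompact lattices of SL(2,C)*, Comm. Math. Phys. 332 (2014).
13. T. Fei, S.-T. Yau, *Invariant solutions to the Strominger system on complex Lie groups and their quotients*, Comm. Math. Phys. 338 (2015).
14. M. Schweitzer, *Autour de la cohomologie de Bott–Chern*, arXiv:0709.3528.
15. W. Goldman, J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988).
16. E. Bierstone, P. Milman, *Invariant solutions of analytic equations*, Enseign. Math. 25 (1979).
17. R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993).
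18. W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes (1979).
19. D. Cooper, M. Culler, H. Gillet, D. Long, P. Shalen, *Plane curves associated to character varieties of 3-manifolds*, Invent. Math. 118 (1994).
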